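\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\ex}{\mathop{\mathbb{E}}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\cube}[1]{\langle #1\rangle_{\pm}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\chap}[1]{\bigskip\begin{center}\large\bfseries #1\end{center}}

\begin{document}

\begin{center}\Large\bfseries A short proof of the structure theorem for\\ Freiman bihomomorphisms in finite abelian groups\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Mili\'cevi\'c proved that a Freiman bihomomorphism on a dense subset of a product of finite abelian groups agrees, on a quasipolynomially dense set, with an $E$-bihomomorphism on a product of Bohr sets, where $E$ has polylogarithmic rank. This is the main result behind his general inverse theory for the $\U^4$ norm. We give a short proof, in the same generality and with bounds of the same shape. Its only deep input is Sanders's Bogolyubov--Ruzsa lemma, and its core consists of two counts of $4$-cycles.

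We also give a short deduction of the quasipolynomial $\U^4$ inverse theorem in groups of order coprime to $6$. The phases we obtain are exactly cubic on a Bohr set, rather than almost-cubic.
\end{abstract}

\section{Introduction}

We start with the norms of Gowers~\cite{Gow}, which motivate the problem. Throughout, $G,G_1,G_2,H$ are finite abelian groups, $\T=\mathbb R/\mathbb Z$, $\e(t)=e^{2\pi it}$ and $\mathbb D$ is the closed unit disc.

\begin{defin}
For $f:G\to\mathbb C$, put $\partial_af(x)=f(x+a)\overline{f(x)}$. The \emph{uniformity norm} $\U^k$ is given by $\|f\|_{\U^k}^{2^k}=\ex_{x,a_1,\dots,a_k\in G}\partial_{a_1}\cdots\partial_{a_k}f(x)$.
\end{defin}

An inverse theorem for this norm describes the functions $f:G\to\mathbb D$ with $\|f\|_{\U^k}\ge c$.

\medskip\noindent\textbf{Brief history.} Green and Tao~\cite{GT} treated the $\U^3$ norm in groups of odd order. For higher norms, the first inverse theorems are due to Bergelson, Tao and Ziegler~\cite{BTZ,TZ} in vector spaces and to Green, Tao and Ziegler~\cite{GTZ} in cyclic groups. For recent qualitative work in arbitrary finite abelian groups, see~\cite{CGS}.

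\medskip\noindent\textbf{Quantitative inverse theorems.} In cyclic groups, Leng, Sah and Sawhney~\cite{LSS} proved quasipolynomial bounds. In $\mathbb F_p^n$, Gowers and Mili\'cevi\'c~\cite{GM} obtained the first bounds for $\U^4$, and Mili\'cevi\'c obtained quasipolynomial ones, for $\U^4$ in~\cite{M24} and for $\U^k$ with $k\le p$ in~\cite{Mk}. Peluse~\cite{Pel} found a shorter proof for $\U^4(\mathbb F_p^n)$ with weaker bounds, and Green and Peluse~\cite{GP} have recently reached polynomial bounds for that norm. In general groups, the only quantitative treatment of $\U^4$ that we know of is Mili\'cevi\'c's paper~\cite{M}.

\medskip\noindent\textbf{New results.} We give a new proof of the main result of~\cite{M}. Let $E\subseteq H$. A map $\theta$ from a subset of $G$ to $H$ is an \emph{$E$-homomorphism} if $\theta(x_1)+\theta(x_2)-\theta(x_3)-\theta(x_4)\in E$ for all $x_1+x_2=x_3+x_4$ in its domain. A map on a subset of $G_1\times G_2$ is an \emph{$E$-bihomomorphism} if it is an $E$-homomorphism in each variable whenever the other is fixed. For $E=\{0\}$ we speak of \emph{Freiman} homomorphisms and bihomomorphisms. The set $E$ has \emph{rank at most $r$} if it consists of subset sums of some $r$ elements of $H$. For $\Gamma\subseteq\hat G=\operatorname{Hom}(G,\T)$, the \emph{Bohr set} of codimension $|\Gamma|$ and radius $\rho$ is $B(\Gamma,\rho)=\{x:\|\gamma(x)\|_\T\le\rho\text{ for all }\gamma\in\Gamma\}$.

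As usual for bounds of this shape, we take $0<c\le1/2$. We write $L=2\log c^{-1}$.

\begin{theorem}[{\cite[Theorem 1.3]{M}}]\label{main}
Let $A\subseteq G_1\times G_2$ have size at least $c|G_1||G_2|$ and let $\phi:A\to H$ be a Freiman bihomomorphism. Then there are a set $E\subseteq H$ of rank $L^{O(1)}$, Bohr sets $B_i\subseteq G_i$ of codimension $L^{O(1)}$ and radius $\exp(-L^{O(1)})$, elements $s\in G_1$, $t\in G_2$ and an $E$-bihomomorphism $\Phi:B_1\times B_2\to H$ such that $\Phi(x,y)=\phi(x+s,y+t)$ for at least $\exp(-L^{O(1)})|G_1||G_2|$ points $(x,y)\in B_1\times B_2$.
\end{theorem}

We also deduce the following inverse theorem. Here $\Delta_hq(x)=q(x+h)-q(x)$.

\begin{theorem}\label{u4}
Let $(|G|,6)=1$ and let $f:G\to\mathbb D$ satisfy $\|f\|_{\U^4}\ge c$. Then there are a Bohr set $B=B(\Gamma,\rho)$ of codimension $L^{O(1)}$ and radius $\exp(-L^{O(1)})$, an element $t\in G$ and a map $q:B(\Gamma,5\rho)\to\T$ such that $\Delta_{h_1}\cdots\Delta_{h_4}q(x)=0$ for all $x,h_1,\dots,h_4\in B$ and
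\[\Big|\ex_{x\in G}1_B(x)f(x+t)\e(q(x))\Big|\ge\exp(-L^{O(1)}).\]
\end{theorem}

This contains~\cite[Theorem 1.1]{M}, where the fourth differences of $q$ are only required to be small. The inverse theorem for $(\mathbb Z/2^d\mathbb Z)^n$ in~\cite{M} is derived there from Theorem~\ref{main}, and we do not revisit that derivation.

\subsection{Proof overview and paper organization}

The proof in~\cite{M} builds an exactly bilinear map on a bilinear Bohr variety and then extends it to a product. This needs the bilinear Bogolyubov argument, an algebraic regularity lemma and quantitative lattice theory. We use none of these. We allow errors from the start, so that all maps are defined on the whole of $G_2$, and we then correct the maps until the errors no longer depend on the column.

\begin{itemize}
\item[\textbf{Step 1.}] We replace the column of $\phi$ at $x$ by a map $f_x:G_2\to H$ that is additive up to a set $S_x$ of small rank. For many pairs of triples with equal sums, the corresponding sums of maps agree up to the six error sets involved.
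\item[\textbf{Step 2.}] By counting $4$-cycles, we find maps $p_w$ such that, for many triples, $f_{x_1}+f_{x_2}+f_{x_3}-p_{x_1+x_2+x_3}$ takes values in $S_{x_1}+S_{x_2}+S_{x_3}$. The point is that no error set is attached to $x_1+x_2+x_3$.
\item[\textbf{Step 3.}] We distribute this error, writing $p_w=g_1+g_2+g_3$ with $g_i-f_{x_i}$ taking values in $S_{x_i}$. A second count of $4$-cycles shows that, up to one fixed error set, $g_i$ depends only on $x_i$ and $w$. Fixing $w$ gives the corrected maps.
\item[\textbf{Step 4.}] We pass to Bohr sets by applying the Bogolyubov--Ruzsa lemma once in each of $G_1$ and $G_2$.
\end{itemize}

As an example, let $G_1=G_2=H=\mathbb F_p^n$, $S_x=\mathbb F_px$ and $f_x(y)=\lambda_x(y)x$ for arbitrary linear forms $\lambda_x$. One may take $p_w=f_w$. Then $g_i(y)=\lambda_w(y)x_i$, which is bilinear once $w$ is fixed.

\medskip\noindent\textbf{Relation to earlier arguments.} Treating $\phi$ as a system of column maps, and extending maps at the price of a small error set, are ideas from~\cite{M24,M}. The random evaluations in Step 1 are a dual form of the random characters used there. Proposition~\ref{bsg} plays the role of Mili\'cevi\'c's abstract Balog--Szemer\'edi--Gowers theorem, and follows his plan of listing a few possible errors and then separating them at random.

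The closest work in spirit is that of Green and Peluse~\cite{GP}, who correct a family of matrices over $\mathbb F_p$ by terms of low rank. Our Lemma~\ref{inter} is an analogue of their Proposition 3.1. They need linear bounds and use the polynomial Freiman--Ruzsa theorem, whereas the pigeonhole principle suffices for us. An older relative is the sunflower lemma of~\cite{GTZ}.

Chapter 1 collects the tools, Chapter 2 proves Theorem~\ref{main} and Chapter 3 proves Theorem~\ref{u4}.

\chap{Chapter 1: Preliminaries and Tools}

\noindent\textbf{General notation.} A real number is \emph{large} if it is at least $\exp(-L^{O(1)})$, and \emph{few} means at most $\exp(L^{O(1)})$. A subset of a finite set is \emph{dense} if its relative size is large. A Bohr set is \emph{large} if its codimension is at most $L^{O(1)}$ and its radius is large. It is then dense, since $|B(\Gamma,\rho)|\ge\rho^{|\Gamma|}|G|$. Implied constants in a conclusion depend only on those in the hypotheses, and they are uniform over any family under discussion. Results are composed only a bounded number of times, so the final constants are absolute.

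We write $kS$ for the $k$-fold sumset of $S$, and
\[\cube{a_1,\dots,a_r}=\Big\{\sum_i\varepsilon_ia_i:\varepsilon_i\in\{-1,0,1\}\Big\}.\]
A \emph{cube} is such a set with $r\le L^{O(1)}$. A cube $S$ is symmetric, contains $0$, has rank at most $2r$ and satisfies $|kS|\le(2k+1)^r$. A sum of $L^{O(1)}$ cubes is a cube. By binary expansion, $kS$ lies in a cube whenever $k\le\exp(L^{O(1)})$.

For $H$-valued functions, $F\equiv F'\pmod S$ means that all values of $F-F'$ lie in $S$. A map $f$ is \emph{$S$-additive} if $f(y+y')-f(y)-f(y')\in S$ whenever the three points are in its domain. For a tuple $\bx=(x_1,\dots,x_n)$ of even length, put
\[\sigma(\bx)=x_1-x_2+\dots-x_n,\qquad f(\bx)=f(x_1)-f(x_2)+\dots-f(x_n).\]
The tuple is \emph{additive} if $\sigma(\bx)=0$. If $S$ is a cube and $f$ is $S$-additive on a group, then $f(\bx)\in14S$ for all additive $16$-tuples.

\section{Cubes and approximate homomorphisms}

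\subsection{Standard results}

A \emph{symmetric coset progression} of rank $d$ is a set $P=\Lambda+\sum_{i\le d}[-N_i,N_i]\cdot v_i$, where $\Lambda$ is a subgroup. It is \emph{proper} if all these sums are distinct. Note that $|jP|\le j^d|P|$. The proof of Theorem~\ref{main} quotes the following four results.

\begin{itemize}
\item \textbf{Pl\"unnecke--Ruzsa}~\cite[Chapter 6]{TV}. If $|X+X|\le K|X|$, then $|kX-lX|\le K^{k+l}|X|$.
\item \textbf{Sanders}~\cite[Theorem 1.1]{San}. If $|X+X|\le K|X|$, then $2X-2X$ contains a proper symmetric coset progression of rank $O(\log^{O(1)}2K)$ and size at least $\exp(-O(\log^{O(1)}2K))|X|$.
\item \textbf{Chang}~\cite[Chapter 4]{TV}. If $X\subseteq G$ has density $\alpha$, then the $\gamma\in\hat G$ with $|\ex_{x\in X}\e(\gamma(x))|\ge1/2$ lie in some $\cube{\gamma_1,\dots,\gamma_n}$ with $n=O(\log(2/\alpha))$.
\item \textbf{Paths of length three} (Sudakov, Szemer\'edi and Vu; see~\cite[Lemma 5.2]{FS}). A bipartite graph with classes of size $n$ and $\delta n^2$ edges has a subset of size $\Omega(\delta n)$ in each class, such that any two vertices, one from each subset, are joined by $\Omega(\delta^5n^2)$ walks of length three.
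\end{itemize}

The next consequence is known (see~\cite{Mbog}); we include the proof.

\begin{lemma}\label{bohr}
A dense symmetric coset progression $P\subseteq G$ of rank $d\le L^{O(1)}$ contains a large Bohr set. Hence so does $2X-2X$ for every dense $X\subseteq G$.
\end{lemma}

\begin{proof}
Obtain $P'$ from $P$ by replacing each $N_i$ with $\lfloor N_i/2k\rfloor$. Then $2kP'\subseteq P$ and $|P'|\ge(4k)^{-d}|P|$. Choose $k\le L^{O(1)}$ so that the density $\alpha$ of $P'$ exceeds $4^{1-k}$. Let $\mu(\gamma)=\ex_{y\in P'}\e(\gamma(y))$, which is real. The number of ways of writing $x$ as a sum of $2k$ elements of $P'$ is a positive multiple of $\sum_\gamma\mu(\gamma)^{2k}\cos(2\pi\gamma(x))$. By Parseval's identity, the terms with $|\mu(\gamma)|<1/2$ contribute at most $4^{1-k}/\alpha<1$ in absolute value. Take $\gamma_1,\dots,\gamma_n$ from Chang's theorem. For $x\in B(\{\gamma_1,\dots,\gamma_n\},1/4n)$ the other terms are non-negative, and $\gamma=0$ contributes $1$. So $x\in P$. The second assertion follows from Sanders's theorem.
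\end{proof}

\subsection{Cubes}

\begin{lemma}\label{diss}
If $0\in U\subseteq H$ and $|kU|<2^k$, then $U\subseteq\cube{u_1,\dots,u_k}$ for some $u_1,\dots,u_k\in U$.
\end{lemma}

\begin{proof}
Take a maximal subset $D\subseteq U$ whose subset sums are distinct. Then $|D|<k$, and by maximality every element of $U$ is a $\{-1,0,1\}$-combination of elements of $D$.
\end{proof}

The following lemma says that two cubes indexed by independent variables often meet inside one fixed cube. It is our substitute for algebraic regularity.

\begin{lemma}[Intersections of cubes]\label{inter}
Let $(U_\omega)_{\omega\in\Omega}$ and $(V_{\omega'})_{\omega'\in\Omega'}$ be families of cubes in $H$, and let $\mathcal D\subseteq\Omega\times\Omega'$ be dense. Then there are a cube $E$ and $k\le L^{O(1)}$ such that
\[U_\omega\cap V_{\omega'}\subseteq E\subseteq kV_{\omega'}\]
for a dense set of pairs $(\omega,\omega')\in\mathcal D$.
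\end{lemma}

\begin{proof}
Choose $k\le L^{O(1)}$ with $|kU_\omega|<2^k$ for all $\omega$. View $\mathcal D$ as a bipartite graph of density $\delta$. By Lemma~\ref{diss}, we may colour each edge $(\omega,\omega')$ with a $k$-tuple $(u_1,\dots,u_k)$ of elements of $U_\omega\cap V_{\omega'}$ such that this intersection lies in $\cube{u_1,\dots,u_k}$. Every vertex sees at most $M\le\exp(L^{O(1)})$ colours, because its own cube has few elements.

Whenever the edges of some colour at some vertex reach less than a proportion $\delta/4M$ of the opposite class, delete them. Each pair of a vertex and a colour is treated at most once, so at most half of the edges are deleted in total. Any surviving colour $(u_1,\dots,u_k)$ then has at least $(\delta/4M)^2|\Omega||\Omega'|$ edges. Take $E=\cube{u_1,\dots,u_k}$.
\end{proof}

\begin{lemma}\label{cover}
Let $Y\subseteq G$ have density at least $\alpha$ and let $2^m\ge5/\alpha$. If $y_1,\dots,y_m\in G$ are uniform and independent, then $G=Y-Y+\cube{y_1,\dots,y_m}$ with probability at least $1/2$.
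\end{lemma}

\begin{proof}
The $2^m-1$ non-empty subset sums of the $y_j$ are uniform and pairwise independent. Let $\Sigma$ be the set they form. By Chebyshev's inequality, a given element lies outside $Y+\Sigma$ with probability at most $1/(\alpha(2^m-1))\le1/4$. So with probability at least $1/2$ we have $|Y+\Sigma|>|G|/2$, and then $(Y+\Sigma)-(Y+\Sigma)=G$.
\end{proof}

\subsection{Freiman and $E$-homomorphisms}

\begin{proposition}[Extension with errors]\label{ext}
Let $Y\subseteq G$ be dense and let $\theta:Y\to H$ be a Freiman homomorphism. Then there are a cube $S$ and an $S$-additive map $f:G\to H$ that agrees with $\theta$ on a dense subset of $Y$.
\end{proposition}

\begin{proof}
Let $\Theta\subseteq G\times H$ be the graph of $\theta$. Then $\Theta+\Theta$ is also a graph, so $|\Theta+\Theta|\le K|\Theta|$ with $K=|G|/|Y|$. Let $P\subseteq2\Theta-2\Theta$ be given by Sanders's theorem, and let $d$ be its rank. We have $|P|\le K^4|G|$ and $|\Theta-P|\le K^5|\Theta|$. Hence some translate $v+P$ contains at least $K^{-5}|P|$ points of $\Theta$. These points project onto a dense set $Y'\subseteq Y$. By Lemma~\ref{cover}, $G=Y'-Y'+\cube{y_1,\dots,y_m}$ for some $m\le L^{O(1)}$. Thus the symmetric set
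\[W=2P+\cube{v,(y_1,0),\dots,(y_m,0)}\]
contains $v+P$ and projects onto $G$. Choose $f:G\to H$ with graph inside $W$ and with $f=\theta$ on $Y'$.

The map $f$ is $U$-additive for $U=\{h:(0,h)\in3W\}$. Adding $\{0\}\times kU$ to the graph of $f$ shows that
\[|G||kU|\le|(3k+1)W|\le(6k+3)^{d+m+1}K^4|G|.\]
So $|kU|<2^k$ for some $k\le L^{O(1)}$, and $U$ lies in a cube by Lemma~\ref{diss}.
\end{proof}

The next lemma is a standard random restriction, of the kind used in~\cite{Gow}.

\begin{lemma}\label{exact}
Let $X\subseteq G$ be dense and let $\theta:X\to H$. Suppose that $\theta(\bx)$ takes few values as $\bx$ ranges over additive $16$-tuples in $X$. Then there is a dense $X'\subseteq X$ such that $\theta(\bx)=0$ for all additive $16$-tuples in $X'$.
\end{lemma}

\begin{proof}
For $h\ne0$, a random $\chi\in\hat H$ has $\|\chi(h)\|_\T\ge1/4$ with probability at least $1/3$. So there are $L^{O(1)}$ characters such that each non-zero value $h=\theta(\bx)$ satisfies this for one of them. Split $\T$ into $40$ equal arcs, and pass to a dense $X'$ on which each chosen $\chi\circ\theta$ stays in one arc. Then $\|\chi(\theta(\bx))\|_\T\le1/5$ for all $16$-tuples in $X'$.
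\end{proof}

\section{A Balog--Szemer\'edi--Gowers theorem with errors}

In this section $Z$ is an arbitrary finite set, and $H^Z$ is the group of functions from $Z$ to $H$. The bounds do not depend on $Z$.

\begin{proposition}\label{bsg}
Let $E\subseteq H$ be a cube and let $g,g',h:G\to H^Z$. Suppose that $g(x)+g'(x')\equiv h(x+x')\pmod E$ for all $(x,x')$ in a dense set $\mathcal D\subseteq G^2$. Then there are $R\le\exp(L^{O(1)})$ and a dense set $X$ of first coordinates of pairs in $\mathcal D$ such that $g(\bx)\equiv0\pmod{RE}$ for all additive $16$-tuples $\bx$ in $X$.
\end{proposition}

\begin{proof}
We use the following observation twice.
\begin{itemize}
\item[$(*)$] Fix $a\in G$ and an even $n$. Suppose that each member of a family $\mathcal F\subseteq H^Z$ is congruent modulo $kE$ to $h(\bu)$ for a dense set of the $\bu\in G^n$ with $\sigma(\bu)=a$. Then there are few functions such that each member of $\mathcal F$ is congruent to one of them modulo $2kE$.
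\end{itemize}
To see this, take a maximal subfamily whose sets of tuples $\bu$ are pairwise disjoint.

Apply the result on paths to the graph $\mathcal D$, obtaining dense sets $X_1$ and $X_1'$. A walk $x,x_1',x_1,x'$ gives
\[g(x)+g'(x')\equiv h(x+x_1')-h(x_1+x_1')+h(x_1+x')\pmod{3E}.\]
Given $x,\tilde x\in X_1$, choose $x'\in X_1'$ and a walk to $x'$ from each of $x$ and $\tilde x$, and subtract the two congruences. The six arguments of $h$ determine these choices. Therefore
\begin{equation}\label{six}
g(x)-g(\tilde x)\equiv h(\bu)\pmod{6E}
\end{equation}
for a dense set of the $\bu\in G^6$ with $\sigma(\bu)=x-\tilde x$.

\begin{claim}
There are a dense $X_2\subseteq X_1$ and few functions $\Psi_1,\dots,\Psi_M$ such that, for each additive $16$-tuple $\bx$ in $X_2$, we have $g(\bx)\equiv\Psi_j\pmod{960E}$ for some $j$.
\end{claim}

\begin{proof}
By~\eqref{six} and $(*)$, for each $a$ the differences $g(x)-g(\tilde x)$ with $x-\tilde x=a$ are congruent modulo $12E$ to few functions. Let $\psi_a$ be the most popular one. Then $g(x)-g(\tilde x)\equiv\psi_{x-\tilde x}\pmod{12E}$ for a dense set of pairs in $X_1^2$. Discard the pairs whose difference is rare in this set, and fix $\tilde x=x^*$ by averaging. We obtain a dense $X_2\subseteq X_1$ such that, for each $x\in X_2$,
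\[g(x)-g(x^*)\equiv g(u)-g(v)\pmod{24E}\]
for at least $\exp(-L^{O(1)})|G|$ pairs $(u,v)\in X_1^2$ with $u-v=x-x^*$.

Let $\bx$ be an additive $16$-tuple in $X_2$. Choose such a pair $(u_i,v_i)$ for each $x_i$, swapping its entries when $i$ is even. With indices taken modulo $16$,
\[g(\bx)\equiv\sum_{i=1}^{16}\big(g(u_{i+1})-g(v_i)\big)\pmod{384E}.\]
Expand each bracket using~\eqref{six}. This gives $g(\bx)\equiv h(\bu)\pmod{480E}$ for an additive $96$-tuple $\bu$. There are at least $\exp(-L^{O(1)})|G|^{16+80}$ ways to make all the choices, and they are determined by $\bu$ together with $u_1$. So the tuples $\bu$ obtained are dense among the $|G|^{95}$ additive $96$-tuples, and $(*)$ applies.
\end{proof}

Put $C=960$. Call $j$ \emph{bad} if $\Psi_j(z_j)\notin2CME$ for some $z_j\in Z$. For a set $J$ of bad indices, let $\nu_J(\Psi)=\sum_{j\in J}\Psi(z_j)$. If $j$ is bad and $J$ is uniformly random, then $\nu_J(\Psi_j)\notin CME$ with probability at least $1/2$, since this cannot fail for both $J\cup\{j\}$ and $J\setminus\{j\}$. Hence there are $J_1,\dots,J_m$, with $m=O(\log2M)$, such that each bad $j$ has this property for some $J_l$.

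Consider the homomorphism $\nu=(\nu_{J_1},\dots,\nu_{J_m}):H^Z\to H^m$. If $\Psi\equiv\Psi_j\pmod{CE}$, then $\nu(\Psi)\in\nu(\Psi_j)+(CME)^m$. This set has few elements, and it omits $0$ when $j$ is bad. So Lemma~\ref{exact} applies to $\nu\circ g$ on $X_2$, and gives a dense $X$ on which $\nu(g(\bx))=0$ for all additive $16$-tuples. Each such $g(\bx)$ is congruent modulo $CE$ to some $\Psi_j$ with $j$ not bad. We may thus take $R=2CM+C$.
\end{proof}

\chap{Chapter 2: Structure of Freiman bihomomorphisms}

In this chapter, $\phi$ is as in Theorem~\ref{main}. A \emph{system} consists of a cube $S_x\subseteq H$ and an $S_x$-additive map $f_x:G_2\to H$ for each $x\in G_1$. Enlarging the cubes gives another system. For a triple $t=(x_1,x_2,x_3)\in G_1^3$, write
\[\Sigma t=x_1+x_2+x_3,\qquad f_t=f_{x_1}+f_{x_2}+f_{x_3},\qquad S_t=S_{x_1}+S_{x_2}+S_{x_3},\]
and let $\mathcal T_w$ be the set of triples with sum $w$. Let $X_0$ be the set of $x\in G_1$ for which the column $\{y:(x,y)\in A\}$ has density at least $c/2$. Then $X_0$ is dense.

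\section{Passing to a system of maps}

\begin{proposition}\label{step1}
There is a system with the following properties.
\begin{itemize}
\item[\textbf{(i)}] For each $x\in X_0$, we have $(x,y)\in A$ and $\phi(x,y)=f_x(y)$ for a dense set of $y\in G_2$.
\item[\textbf{(ii)}] Among the pairs of triples with $\Sigma t=\Sigma t'$, a dense set satisfies $t,t'\in X_0^3$ and $f_t\equiv f_{t'}\pmod{S_t+S_{t'}}$.
\end{itemize}
\end{proposition}

\begin{proof}
For $x\in X_0$, apply Proposition~\ref{ext} to $\phi(x,\cdot)$. For other $x$, put $f_x=0$ and $S_x=\{0\}$. This gives \textbf{(i)}. Let $A'$ be the dense set of $(x,y)\in A$ with $x\in X_0$ and $\phi(x,y)=f_x(y)$.

For a dense set of $y$, the row of $A'$ at $y$ is dense. The graph $\Theta$ of $\phi(\cdot,y)$ on such a row has $|\Theta+\Theta|\le|G_1|$, so $|3\Theta|\le\exp(L^{O(1)})|G_1|$. By the Cauchy--Schwarz inequality, at least $|\Theta|^6/|3\Theta|$ pairs $t,t'\in X_0^3$ have $\Sigma t=\Sigma t'$ and $f_t(y)=f_{t'}(y)$. Averaging over $y$, we find a dense set of pairs $(t,t')$ with equal sums for which $\psi=f_t-f_{t'}$ vanishes on a dense set $Y_{t,t'}\subseteq G_2$.

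By Lemma~\ref{cover}, there are $y_1,\dots,y_m$, with $m\le L^{O(1)}$, such that $G_2=Y_{t,t'}-Y_{t,t'}+\cube{y_1,\dots,y_m}$ for at least half of these pairs. As $\psi$ is $(S_t+S_{t'})$-additive, for such a pair all values of $\psi$ lie in
\[\cube{\psi(y_1),\dots,\psi(y_m)}+(m+1)(S_t+S_{t'}).\]
So \textbf{(ii)} holds once each $S_x$ is replaced by $(m+1)S_x+\cube{f_x(y_1),\dots,f_x(y_m)}$.
\end{proof}

\section{A common value for triples with a given sum}

\begin{proposition}\label{step2}
After enlarging the cubes, there are maps $p_w:G_2\to H$, for $w\in G_1$, and a dense set $Q\subseteq X_0^3$ such that $f_t\equiv p_{\Sigma t}\pmod{S_t}$ for all $t\in Q$.
\end{proposition}

\begin{proof}
Call the pairs in Proposition~\ref{step1}\textbf{(ii)} \emph{good}. For each good pair, choose pointwise a map $p_{t,t'}$ with
\[p_{t,t'}\equiv f_t\pmod{S_t},\qquad p_{t,t'}\equiv f_{t'}\pmod{S_{t'}}.\]
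For a dense set of $w$, the good pairs are dense in $\mathcal T_w^2$. Fix such a $w$. By the Cauchy--Schwarz inequality, for a dense set of $(t,t',u,u')\in\mathcal T_w^4$ the four pairs $(t,t')$, $(t,u')$, $(u,u')$, $(u,t')$ are good. For such a $4$-cycle, consider the identity
\[p_{t,t'}-p_{u,t'}=(p_{t,t'}-p_{t,u'})+(p_{t,u'}-p_{u,u'})+(p_{u,u'}-p_{u,t'}).\]
The left side takes values in $2S_{t'}$, and the right side in $V_{t,u,u'}=2(S_t+S_u+S_{u'})$. Apply Lemma~\ref{inter} with $\omega=t'$ and $\omega'=(t,u,u')$. We get a cube $E_w$ and a dense set of $4$-cycles for which
\[p_{t,t'}\equiv p_{u,t'}\pmod{E_w},\qquad E_w\subseteq kV_{t,u,u'},\]
where $k\le L^{O(1)}$ may be taken independent of $w$. Let $\mathcal C_w\subseteq\mathcal T_w^3$ be the dense set of $(t,u,u')$ that occur in these cycles. Fix a pair $(u,t')$ that occurs together with a dense set $R_w\subseteq\mathcal T_w$ of triples $t$, and put $p_w=p_{u,t'}$. Then $R_w\subseteq X_0^3$ and
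\[f_t\equiv p_w\pmod{S_t+E_w}\qquad\text{for all }t\in R_w.\]
For the remaining $w$, put $p_w=0$ and $R_w=\emptyset$.

It remains to absorb $E_w$ into the cubes of the system. Choose $s_1,s_2,s_3\in\mathcal T_0$ uniformly and independently. For each $t\in R_w$, the element $(t+s_1,t+s_2,t+s_3)$ is uniform in $\mathcal T_w^3$, so it lies in $\mathcal C_w$ with large probability. Fix $s_1,s_2,s_3$ for which this happens for a dense set $Q\subseteq\bigcup_wR_w$. For $t\in Q$ we then have
\[E_{\Sigma t}\subseteq2k(S_{t+s_1}+S_{t+s_2}+S_{t+s_3}).\]
Replace each $S_x$ by $S_x+2k\sum_sS_{x+s}$, where $s$ runs over the nine coordinates of $s_1,s_2,s_3$.
\end{proof}

\section{Obtaining a single error set}

From now on, the system is the one given by Proposition~\ref{step2}.

\begin{proposition}\label{step3}
There are dense sets $X\subseteq X_0$ and $Y\subseteq G_2$, a cube $E$ and a map $g:X\times G_2\to H$ such that
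\begin{itemize}
\item[\textbf{(i)}] $g(x,\cdot)\equiv f_x\pmod{S_x}$ for all $x\in X$;
\item[\textbf{(ii)}] $g(\bx,y)\in E$ for all additive $16$-tuples $\bx$ in $X$ and all $y\in G_2$;
\item[\textbf{(iii)}] $g(x,\by)\in E$ for all $x\in X$ and all additive $16$-tuples $\by$ in $Y$.
\end{itemize}
\end{proposition}

\begin{proof}
For each $t=(x_1,x_2,x_3)\in Q$, choose pointwise maps $g_1^t,g_2^t,g_3^t:G_2\to H$ with
\begin{equation}\label{split}
g_i^t\equiv f_{x_i}\pmod{S_{x_i}},\qquad g_1^t+g_2^t+g_3^t=p_{\Sigma t}.
\end{equation}

\begin{claim}
Let $Q'\subseteq Q$ be dense and let $i\in\{1,2,3\}$. Then there are a cube $E_i$ and maps $g_{i,x,w}\equiv f_x\pmod{S_x}$, for $x,w\in G_1$, such that $g_i^t\equiv g_{i,x_i,\Sigma t}\pmod{E_i}$ for a dense set of $t\in Q'$.
\end{claim}

\begin{proof}
By symmetry, take $i=1$. For $(x,\tilde x,x_2,x_3,x_2')\in G_1^5$, put $x_3'=x_2+x_3-x_2'$ and
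\[t=(x,x_2,x_3),\quad t'=(x,x_2',x_3'),\quad u=(\tilde x,x_2,x_3),\quad u'=(\tilde x,x_2',x_3').\]
For each $a\in G_1$, the set $Q'$ defines a bipartite graph between $G_1$ and the pairs with sum $a$. Counting $4$-cycles in these graphs shows that $t,t',u,u'\in Q'$ for a dense set of quintuples. Since $\Sigma t=\Sigma t'$ and $\Sigma u=\Sigma u'$, equation~\eqref{split} gives
\[g_1^t-g_1^{t'}=(g_1^u-g_1^{u'})+\sum_{j=2,3}\Big((g_j^u-g_j^t)+(g_j^{t'}-g_j^{u'})\Big).\]
The left side takes values in $2S_x$. The right side takes values in $2(S_{\tilde x}+S_{x_2}+S_{x_3}+S_{x_2'}+S_{x_3'})$, which does not involve $x$. Apply Lemma~\ref{inter} with $\omega=x$ and $\omega'=(\tilde x,x_2,x_3,x_2')$. We get a cube $E_1$ such that $g_1^t\equiv g_1^{t'}\pmod{E_1}$ for a dense set of the pairs $(t,t')$ that share their first coordinate and their sum.

For each $(x,w)$, choose the $t'$ with first coordinate $x$ and sum $w$ that lies in the most such pairs, and put $g_{1,x,w}=g_1^{t'}$. If there is no such $t'$, put $g_{1,x,w}=f_x$.
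\end{proof}

Apply the claim for $i=1,2,3$ in turn, each time passing to the dense set it provides. Next apply Lemma~\ref{inter} with $\omega=x_1$ and $\omega'=(x_2,x_3)$. Finally, fix the sum $w$ by averaging. We obtain a cube $E_0$ and a dense set $Q^*\subseteq\mathcal T_w$ of triples from $Q$ such that, for all $t\in Q^*$,
\begin{gather}
g_i^t\equiv g_{i,x_i,w}\pmod{E_0}\qquad(i=1,2,3),\label{dep}\\
56S_{x_1}\cap56(S_{x_2}+S_{x_3})\subseteq E_0.\label{core}
\end{gather}
Put $g(x,\cdot)=g_{1,x,w}$, so that \textbf{(i)} holds.

\smallskip\noindent\textbf{Horizontal direction.} By~\eqref{split} and~\eqref{dep},
\[g_{1,x_1,w}+g_{2,x_2,w}\equiv p_w-g_{3,w-x_1-x_2,w}\pmod{3E_0}\]
for the dense set of $(x_1,x_2)$ coming from $Q^*$. Proposition~\ref{bsg}, with $Z=G_2$, gives a dense set $X$ of first coordinates of triples in $Q^*$ for which \textbf{(ii)} holds with a suitable cube $E$.

\smallskip\noindent\textbf{Vertical direction.} Each $g_i^t$ is $4S_{x_i}$-additive, so $g_i^t(\by)\in56S_{x_i}$ for every additive $16$-tuple $\by$. Using any one $t\in Q^*$ in~\eqref{split}, we see that $p_w(\by)$ takes few values. By Lemma~\ref{exact}, there is a dense $Y\subseteq G_2$ such that $p_w(\by)=0$ for all additive $16$-tuples in $Y$. Take such a tuple, let $x\in X$, and pick $t\in Q^*$ with first coordinate $x$. Then $g_1^t(\by)=-g_2^t(\by)-g_3^t(\by)$, and this element lies in $E_0$ by~\eqref{core}. By~\eqref{dep}, $g(x,\by)\in17E_0$. Adding $17E_0$ to $E$ gives \textbf{(iii)}.
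\end{proof}

\section{Completing the proof of the structure theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $X,Y,E,g$ from Proposition~\ref{step3}. By Lemma~\ref{bohr}, there are large Bohr sets $B_1\subseteq2X-2X$ and $B_2\subseteq2Y-2Y$. For $a\in B_1$ and $b\in B_2$, fix $\bx_a\in X^4$ and $\by_b\in Y^4$ with $\sigma(\bx_a)=a$ and $\sigma(\by_b)=b$. Choose $s\in X$ such that $X_1=X\cap(s+B_1)$ is dense. This is possible because $X$ meets some translate of the Bohr set of half the radius in a dense set. Define
\[\Psi(a,b)=g(\bx_a,\by_b)+g(s,\by_b)\qquad(a\in B_1,\ b\in B_2),\]
where the first term is the alternating sum in both variables. An additive quadruple in $B_1$ or $B_2$ gives an additive $16$-tuple in $X$ or $Y$. So $\Psi$ is a $5E$-bihomomorphism.

Let $x=s+a\in X_1$. The $6$-tuple $(s,x,\bx_a)$ is additive, and it may be padded to length $16$. Hence $\Psi(a,b)\in g(x,\by_b)+4E$. Also $g(x,\by_b)\in f_x(b)+7S_x$, by Proposition~\ref{step3}\textbf{(i)} and $S_x$-additivity.

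By Proposition~\ref{step1}\textbf{(i)} and averaging, there are $t\in G_2$ and a dense set $W$ of $(a,b)\in(X_1-s)\times B_2$ such that $(s+a,t+b)\in A$ and $\phi(s+a,t+b)=f_{s+a}(t+b)$. On $W$ we have
\[\phi(s+a,t+b)-\Psi(a,b)\in f_{s+a}(t)+8S_{s+a}+4E.\]
For each $a$, the right side has few elements. Passing to a dense subset of $W$, we may therefore assume that the left side depends only on $a$, and that every non-empty column of $W$ is dense. Choose $b^*$ such that the row $\{a:(a,b^*)\in W\}$ is dense. On this row, $a\mapsto\phi(s+a,t+b^*)$ is a Freiman homomorphism. By Proposition~\ref{ext}, it agrees on a dense subset $X_2$ of the row with an $E'$-additive map $F:G_1\to H$, for some cube $E'$. Put
\[\Phi(a,b)=\Psi(a,b)-\Psi(a,b^*)+F(a).\]
This is a $(10E+2E')$-bihomomorphism on $B_1\times B_2$, and the cube $10E+2E'$ has rank $L^{O(1)}$. Finally, $\Phi(a,b)=\phi(s+a,t+b)$ for all $(a,b)\in W$ with $a\in X_2$, and these points form a dense set.
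\end{proof}

\chap{Chapter 3: Inverse theory for the $\U^4$ norm}

We now prove Theorem~\ref{u4}, so $(|G|,6)=1$. We lower the order of the norm twice by the same argument, with $k=3$ and then $k=2$. We quote two more standard facts. The first is Gowers's lemma (\cite[Proposition 6.1]{Gow}; see~\cite[\S5]{GT} for general groups): if $u:G\to\mathbb D$ and $|\ex_x\partial_au(x)\e(\theta(a)(x))|$ is large for a dense set of $a$, then $\theta$ respects a dense set of the additive quadruples of $G$, all inside that set. The second is the Gowers--Cauchy--Schwarz inequality~\eqref{gcs} below.

\section{Correlation with multilinear forms}

A map $\psi$ into $\T$ is \emph{$\varepsilon$-additive} if $\|\psi(x+y)-\psi(x)-\psi(y)\|_\T\le\varepsilon$ whenever the three points are in its domain. It is \emph{additive} if this holds with $\varepsilon=0$. The next lemma is an instance of the classical averaging of a small cocycle.

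\begin{lemma}\label{straight}
For every large Bohr set $B$ there are a large Bohr set $B'\subseteq B$ and $\kappa\le L^{O(1)}$ with the following property. For $\varepsilon<1/\kappa$, each $\varepsilon$-additive $\psi:B\to\T$ can be assigned an additive $\mathcal R\psi:B'\to\T$, within $\kappa\varepsilon$ of $\psi$ on $B'$, so that $\mathcal R(\psi+\psi')=\mathcal R\psi+\mathcal R\psi'$ whenever $\psi,\psi',\psi+\psi'$ are $\varepsilon$-additive.
\end{lemma}

\begin{proof}
Apply Sanders's theorem to the Bohr set of a quarter of the radius, and halve the lengths of the resulting progression. We get a dense $P=\Lambda+\sum_{i\le d}[-N_i,N_i]\cdot v_i$, with $d\le L^{O(1)}$ and $N_i\ge1$, such that $2P$ is proper and lies in $B$. Let $B'\subseteq P$ be given by Lemma~\ref{bohr}, and put $\kappa=4(d+1)$. We identify $2P$ with a box in $\tilde G=\Lambda\times\mathbb Z^d$; by properness, this respects relations $x+y=z$ in $P$.

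For $u\in\Lambda\times\prod_i[0,N_i)$ and $m_i\in\mathbb Z$, put $\tilde\psi(u+\sum_im_iN_iv_i)=\psi(u)+\sum_im_i\psi(N_iv_i)$. This defines $\tilde\psi$ on $\tilde G$, and $\tilde\psi$ is within $d\varepsilon$ of $\psi$ on $P$. The defect $\tilde\psi(u+u')-\tilde\psi(u)-\tilde\psi(u')$ depends only on the images of $u,u'$ in the finite group $\Lambda\times\prod_i\mathbb Z/N_i\mathbb Z$. It has a real lift $\omega(u,u')$ of absolute value at most $(d+1)\varepsilon<1/4$. So the identity
\[\omega(u,u')+\omega(u+u',u'')=\omega(u,u'+u'')+\omega(u',u''),\]
which is clear modulo $1$, holds in $\mathbb R$. Averaging it over $u''$ shows that $\mathcal R\psi(u)=\tilde\psi(u)+\ex_{u''}\omega(u,u'')$ is a homomorphism on $\tilde G$. Both $\tilde\psi$ and $\omega$ depend additively on $\psi$.
\end{proof}

Given $\Gamma$ and $\rho$, write $V_j=B(\Gamma,j\rho)$. A \emph{form} is a map $T:V_{100}^k\to\T$ that is additive in each variable. A \emph{weight on $V_j$} is a product $U(v_1,\dots,v_k)$ of $k$ functions with values in $\mathbb D$, of which the $i$th omits $v_i$ and is supported on $V_j^{k-1}$. Averages are over $G$ unless stated otherwise, and terms with zero weight are read as zero. With $\Sigma v=v_1+\dots+v_k$, the Gowers--Cauchy--Schwarz inequality~\cite[Appendix B]{GTp} gives
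\begin{equation}\label{gcs}
\Big|\ex_vU(v)f(\Sigma v)\Big|\le\|f\|_{\U^k}.
\end{equation}

\begin{proposition}\label{corr}
Let $k\in\{2,3\}$, and let $f:G\to\mathbb D$ have large $\U^{k+1}$ norm. Then there are a large Bohr set $B(\Gamma,\rho)$, a form $T$, a weight $U$ on $V_1$ and $t\in G$ such that
\begin{equation}\label{correq}
\Big|\ex_vU(v)f(t+\Sigma v)\e(k!\,T(v))\Big|\quad\text{is large.}
\end{equation}
\end{proposition}

\begin{proof}
Let $k=3$. We have $\|f\|_{\U^4}^{16}=\ex_{a,b}\|\partial_a\partial_bf\|_{\U^2}^4$, and multiplication by $6$ permutes $\hat G$. So there is a large $\eta$ such that, for a dense set of $(a,b)$, some $\phi(a,b)\in\hat G$ satisfies
\[\Big|\ex_x\partial_a\partial_bf(x)\e(6\phi(a,b)(x))\Big|\ge\eta.\]
By Gowers's lemma, the restriction $\theta$ of $\phi$ to any dense row respects a dense set of additive quadruples. Let $h(u)$ be the most popular value of $\theta(a)+\theta(a')$ with $a+a'=u$. Then Proposition~\ref{bsg}, with $E=\{0\}$ and $|Z|=1$, makes $\theta$ a Freiman homomorphism on a dense subset of the row. Doing this in the rows and then in the columns, we may assume that $\phi$ is a Freiman bihomomorphism on a dense set.

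Theorem~\ref{main} gives a cube $E=\cube{\xi_1,\dots,\xi_r}\subseteq\hat G$, an $E$-bihomomorphism $\Phi$ on $B_1\times B_2$ and a dense set $W$ on which $\Phi(a,b)=\phi(a+s_1,b+s_2)$. The map
\[\Phi_0(a,b)=\Phi(a,b)-\Phi(a,0)-\Phi(0,b)+\Phi(0,0)\]
is $2E$-additive in each variable on a large Bohr set $B\subseteq B_1\cap B_2$. Take $B'$ and $\kappa$ from Lemma~\ref{straight}. Let $\varepsilon$ be a sufficiently small constant multiple of $\eta/r\kappa^2$, and let $B''=B(\{\xi_1,\dots,\xi_r\},\varepsilon)$. For $z\in B''$, the function $\Phi_0(a,b)(z)$ is $2r\varepsilon$-additive in $a$ and in $b$, and it is additive in $z$. Apply $\mathcal R$ in $a$. The result is $8r\kappa\varepsilon$-additive in $b$, so we may then apply $\mathcal R$ in $b$. Since $\mathcal R$ is itself additive, it preserves additivity in the other variables. We obtain a map $T$ on $B'\times B'\times B''$, additive in all three variables and within $10r\kappa^2\varepsilon$ of $\Phi_0(a,b)(z)$. Choose a large $B(\Gamma,\rho)$ with $V_{100}\subseteq B'\cap B''$.

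Pick $(a^*,b^*)\in W$ such that $W'=(W-(a^*,b^*))\cap V_1^2$ is dense. For $(a,b)\in W'$, four uses of the $E$-bihomomorphism property give
\[\Phi(a^*+a,b^*+b)\in\Phi_0(a,b)+\alpha(a)+\beta(b)+4E,\]
where $\alpha(a)=\Phi(a^*+a,b^*)$ and $\beta(b)=\Phi(a^*,b^*+b)-\Phi(a^*,b^*)$. Replacing $x$ by $x+z$ with $z\in V_1$, we deduce that
\[\ex_x\Big|\ex_{z\in V_1}\partial_{a+a^*+s_1}\partial_{b+b^*+s_2}f(x+z)\e\big(6T(a,b,z)+6\alpha(a)(z)+6\beta(b)(z)\big)\Big|\ge\eta/2.\]
Average over $W'$, fix $x$, and remove the modulus with a unimodular factor depending on $(a,b)$. One of the four copies of $f$ has the shape $f(t+a+b+z)$, and each of the others omits $a$ or $b$. This is~\eqref{correq}.

For $k=2$, omit $b$, replace $6$ by $2$, and use Proposition~\ref{ext} in place of Theorem~\ref{main}. It gives an $E$-additive $\Phi$ on $G$, and we take $\Phi_0=\Phi$.
\end{proof}

\section{Symmetry argument and the inverse theorem}

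Call a form $S$ \emph{biased} if $|\ex_vU(v)\e(S(v))|$ is large for some weight $U$ on $V_6$. Write $S^\pi$ for $S$ with its variables permuted by $\pi$. The following lemma is similar to Lovett's subadditivity of analytic rank~\cite{Lov}. It lets us avoid any structure theory of biased forms.

\begin{lemma}\label{sum}
Let $j\le6$ and $F:V_j^k\to\mathbb D$. If $S$ is biased and $|\ex UF|$ is large for a weight $U$ on $V_j$, then $|\ex U'F\e(S)|$ is large for some weight $U'$ on $V_j$. In particular, a sum of two biased forms is biased.
\end{lemma}

\begin{proof}
Let the weight $U_1$ witness that $S$ is biased. Then
\[\ex_y\ex_vU(v)F(v)U_1(v+y)\e(S(v+y))=\big(\ex UF\big)\big(\ex U_1\e(S)\big).\]
Fix $y$ for which the inner average has large modulus; necessarily $y\in V_{12}^k$. The difference $S(v+y)-S(v)$ is a sum of terms that each omit a coordinate of $v$. So it can be absorbed into the weight, as can $U_1(v+y)$.
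\end{proof}

Next comes the symmetry argument of Green and Tao~\cite{GT}.

\begin{lemma}\label{sym}
If~\eqref{correq} holds, then $\sum_\pi T^\pi-k!\,T$ is biased.
\end{lemma}

\begin{proof}
We first show that $T^\tau-T$ is biased for each transposition $\tau$. By symmetry, suppose that $\tau$ swaps the last two variables. Let $k=3$ and $v=(a,b,z)$. Apply the Cauchy--Schwarz inequality in $(b,z)$, which duplicates $a$. Fix one copy of $a$, and write $a$ for the difference of the two copies. We find that
\[\Big|\ex_{a,b,z}u_1(a,b)u_2(a,z)u_3(a,b+z)\e(6T(a,b,z))\Big|\]
is large, where the $u_i$ take values in $\mathbb D$, $u_1$ and $u_2$ are supported on $V_2\times V_1$, and $u_3$ is supported on $V_2^2$. For $k=2$, the hypothesis already has this shape, with $a$ omitted and $2$ in place of $6$, and the rest of the argument is the same.

By the Cauchy--Schwarz inequality in $(a,z)$,
\[\ex_{a,z,b,b'}u_1(a,b)\overline{u_1(a,b')}u_3(a,b+z)\overline{u_3(a,b'+z)}\e(6T(a,b-b',z))\]
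is large. Substitute $z=y-b-b'$, noting that only $y,z\in V_3$ contribute. We have
\[T(a,b-b',y-b-b')=(T^\tau-T)(a,b,b')+T(a,b,y-b)-T(a,b',y-b').\]
Fixing $y$, we see that $\e(6(T^\tau-T)(a,b,b'))$ has large correlation with a function of $(a,b)$ times a function of $(a,b')$, supported on $a\in V_2$ and $b,b'\in V_1$. Now take $6b\in V_6$ as a new variable in place of $b$. As multiplication by $6$ permutes $G$, it follows that $T^\tau-T$ is biased.

Permuting variables preserves being biased, and $(T^\tau)^{\tau'}-T=(T^\tau-T)^{\tau'}+(T^{\tau'}-T)$. By Lemma~\ref{sum}, every $T^\pi-T$ is biased, and so is their sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{u4}]
Let $k\in\{2,3\}$ and suppose that $f:G\to\mathbb D$ has large $\U^{k+1}$ norm. By Proposition~\ref{corr} and Lemmas~\ref{sum} and~\ref{sym}, we may replace $k!\,T$ by $\sum_\pi T^\pi$ in~\eqref{correq}. Put $q(x)=T(x,\dots,x)$. Then $\Delta_{h_1}\cdots\Delta_{h_4}q(x)=0$ for $x,h_i\in V_{10}$. On $V_1^k$, the difference $q(\Sigma v)-\sum_\pi T^\pi(v)$ is a sum of terms that each omit a variable. Let
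\[\lambda(x)=\max\Big(0,\min\big(1,\,4-\rho^{-1}\max_{\gamma\in\Gamma}\|\gamma(x)\|_\T\big)\Big),\]
which equals $1$ on $V_3$ and vanishes outside $V_4$. By~\eqref{gcs}, the function $\lambda(x)f(t+x)\e(q(x))$ has large $\U^k$ norm.

Apply this to the given $f$ with $k=3$. Then apply it to the resulting function with $k=2$, marking the new objects with primes. A function with large $\U^2$ norm has a large Fourier coefficient, so there are $\chi\in\hat G$ and a large $\eta$ such that $|\ex_xw(x)F(x)|\ge\eta$, where
\[w(x)=\lambda(t'+x)\lambda'(x),\qquad F(x)=f(t+t'+x)\e\big(q(t'+x)+q'(x)+\chi(x)\big).\]
Let $B=B(\Gamma\cup\Gamma',\eta\min(\rho,\rho')/4)$, and choose $y$ with $|\ex_{x\in B}w(y+x)F(y+x)|\ge\eta$. For $x\in B$ we have $|w(y+x)-w(y)|\le\eta/2$. Hence $w(y)\ne0$ and $|\ex_{x\in B}F(y+x)|\ge\eta/2$. In particular, $t'+y\in V_4$ and $y\in V_4'$. So the phase
\[x\mapsto q(t'+y+x)+q'(y+x)+\chi(y+x)\]
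is defined on the Bohr set of five times the radius of $B$, and its fourth differences vanish as required. Since $B$ is dense, the theorem follows with the translate $t+t'+y$.
\end{proof}

\end{document}
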